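\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\Cl{\mathbf C}
\newcommand\Tl{\mathbf T}
\newcommand\Zl{\mathbf Z}
\newcommand\CL{\mathcal C}
\newcommand\DL{\mathcal D}
\newcommand\EL{\mathcal E}
\newcommand\HL{\mathcal H}
\newcommand\PL{\mathcal P}
\newcommand\RL{\mathcal R}
\newcommand\TL{\mathcal T}
\newcommand\m{{\boldsymbol m}}
\newcommand\ol{\overline}
\newcommand\sm{\setminus}

\begin{document}

\title[Boundary orbits and Schur complements]{Toeplitz $C^*$-Algebras on Boundary Orbits via Schur Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 32M15, 47B35; Secondary 14M12, 17C36, 46E22}
\keywords{symmetric domain, boundary orbit, Kepler variety, Schur complement, Toeplitz operator, $C^*$-algebra}

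\begin{abstract}
Misra and Upmeier showed that restricting symbols to a boundary face defines an irreducible representation of the Toeplitz $C^*$-algebra of a boundary orbit of a symmetric domain, or of its intersection with a Kepler variety. We give a short proof. Polynomials on the face are lifted by means of the Schur complement, and symmetry alone forces the relevant adjoint Toeplitz operators to preserve the lifted spaces. Neither the moments of the measures nor the asymptotics of hypergeometric functions are needed. The proof includes the weighted Bergman case and allows a continuous range of weights on each orbit.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{\bf Introduction}

The representations of the Toeplitz $C^*$-algebra of a bounded symmetric domain $\Omega=G/K$ reflect the facial structure of $\ol\Omega$. Each tripotent $c$ determines a face $c+\Omega^c$, and one obtains a representation by restricting symbols to that face. Upmeier proved this for the Hardy space \cite{U1,U2}, and then for weighted Bergman spaces on $\Omega$ and on its Kepler subvarieties \cite{U3,U4}. The main theorem of Misra and Upmeier \cite[Theorem 6.5]{MU} extends it to the {\bf boundary orbits} of $G$ and their intersections with Kepler varieties. The purpose of this paper is to give a simpler proof of that theorem, for all irreducible domains and all tripotents concerned. It appears below, for a larger family of measures, as Theorem \ref{main}.

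The proof in \cite{MU} is a computation in the Peter-Weyl decomposition. The moments of the measure are found on every $K$-type, starting from the boundary integral formulas of Arazy and Upmeier \cite{AU}. (See \cite{KM} for recent work on such moments for the classical domains.) They are combined with the Fock norms of conical polynomials and with Wright's expansion of generalized hypergeometric functions \cite{W} to identify a limit measure on the face. The adjoint Toeplitz operators are then evaluated, type by type, using selection rules from \cite{U1}. The weighted Bergman case, which arises in the induction, is quoted from \cite{U4}.

We replace these computations by two observations. Let $c$ be a minimal tripotent, and let $w(z)$ be the {\bf Schur complement} of the entry $(z|c)$ in $z$. First, the polynomials of the form $(z|c)^nq(w(z))$ are the semi-invariants of a group of row and column operations. The adjoint Toeplitz operators in the directions of the face commute with this group, simply because the measure is $K$-invariant. They therefore preserve these polynomials, and we never have to evaluate them (Proposition \ref{exact}). Second, the {\bf limit measure} can be read off from the singular values. Their distribution is changed by the weight $|(z|c)|^{2n}$ through a Taylor coefficient of an elementary product, and the limit follows by dominated convergence (Proposition \ref{limit}).

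The overall plan, namely to concentrate the measure on a face, intertwine the generators asymptotically, and induct on the rank of $c$, is that of \cite{U2,U4,MU}. Schur complements and Frobenius transformations are classical in Jordan theory \cite[Chapter VI]{FK2}, and for conical $q$ our lifts are the conical polynomials used in \cite{MU}. The passage from $K$ to $K^\Cl$ is Weyl's unitary trick, which is applied to Hilbert modules in \cite[Section 3]{U5}. Apart from the basic structure theory of Jordan triples we quote two formulas, both stated in Section \ref{meas}: the Riemann measure in polar coordinates, and the Faraut-Kor\'anyi binomial formula, needed for one exponent only. No result of \cite{AU,MU,U1,U2,U3,U4,W} is used.

\section{\bf Spectral varieties and Schur complements}

The facts recalled here can be found in \cite{Lo} and \cite[Section 2]{EU}. Let $V$ be an irreducible hermitian Jordan triple of rank $r$, with characteristic multiplicities $a,b$ and genus $p=2+a(r-1)+b$. Here $a$ is a positive integer, whose value is immaterial if $r\le1$. We write $\{xyz\}=D(x,y)z$ for the triple product, normalized so that tripotents satisfy $\{ccc\}=2c$. The invariant inner product $(z|v)$ is linear in $z$ and gives minimal tripotents length $1$. Let $K$ be the identity component of the automorphism group of $V$. It contains the circle $\Tl$ of unimodular scalars, and its Lie algebra is the real span of the operators $\sqrt{-1}\,D(x,x)$. The Lie algebra of its complexification $K^\Cl$ is spanned by the $D(x,y)$.

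Given a frame $e_1,\ldots,e_r$, the orbit $Kz$ contains exactly one point $\sum_j\sqrt{t_j}\,e_j$ with $t_1\ge\cdots\ge t_r\ge0$. This defines a continuous map $t(z)=(t_1,\ldots,t_r)$. The rank of $z$ is the number of non-zero $t_j$, and the Jordan triple determinant satisfies $\Delta(z,z)=\prod_j(1-t_j)$. The symmetric domain is $\Omega=\{t_1<1\}$, and $S_k=\{t=(1^k,0^{r-k})\}$ is the set of tripotents of rank $k$. The elements of rank $\ell$ form a single $K^\Cl$-orbit $\mathring V_\ell$, which is dense in the {\bf Kepler variety} $V_\ell$ of elements of rank $\le\ell$. For $0\le k\le\ell\le r$ put
$$\Omega_\ell:=\Omega\cap V_\ell,\qquad\Omega_{k,\ell}:=\{z\in\ol\Omega_\ell:\ \text{exactly $k$ of the $t_j$ equal }1\}.$$
Thus $\Omega_{0,\ell}=\Omega_\ell$ is the {\bf Kepler ball}, and the sets $\Omega_{k,r}$ with $k\ge1$ are the boundary orbits.

A tripotent $c\in S_i$ has the {\bf Peirce decomposition} $V=V_2^c\oplus V_1^c\oplus V_0^c$ into mutually orthogonal eigenspaces of $D(c,c)$, with $\{V^c_\alpha V^c_\beta V^c_\delta\}\subset V^c_{\alpha-\beta+\delta}$. The subtriple $V^c:=V_0^c$ is irreducible (or zero) of rank $r-i$. It has the same multiplicities $a,b$, and its genus is $p_i:=p-ai$. Objects formed in $V^c$ carry a superscript $c$. We have
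\begin{equation}\label{sv}
t(c+\zeta)=(1^i,t^c(\zeta))\qquad(\zeta\in V^c).
\end{equation}
Hence, for $i\le\ell$, a function $f$ on $V_\ell$ or $\ol\Omega_\ell$ defines a function
$$f^{(c)}(\zeta):=f(c+\zeta)$$
on $V^c_{\ell-i}$ or $\ol\Omega{}^c_{\ell-i}$. Since $D(x,x)c=0$ for $x\in V^c$, each element of $K^c$ extends to an element of $K$ which fixes $c$.

Now let $c\in S_1$, so that $V_2^c=\Cl c$. We use the Peirce coordinates
$$z=\xi c+z_1+z_0,\qquad\xi=\xi(z):=(z|c).$$
By \cite[Lemma 6.2]{Lo}, $|\xi|\le1$ on $\ol\Omega$ and
\begin{equation}\label{face}
\{z\in\ol\Omega:\ |\xi(z)|=1\}=\Tl c+\ol\Omega{}^c.
\end{equation}
For $\xi\ne0$ the {\bf Schur complement} is
$$w(z):=z_0-\frac1{2\xi}\{z_1cz_1\}\in V^c.$$
For block matrices this is the familiar $z_{22}-z_{21}z_{11}^{-1}z_{12}$, and the next lemma is Gaussian elimination. Let $B\subset K^\Cl$ be the group generated by all $\exp D(y,c)$ with $y\in\Cl c$ or $y\in V_1^c$.

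\begin{lemma}\label{gauss}
Each $g\in B$ fixes $V^c$ pointwise and satisfies $w\circ g=w$ and $\xi\circ g=\chi(g)\,\xi$ for some number $\chi(g)\ne0$. If $\xi(z)\ne0$, then $z=g(c+w(z))$ for some $g\in B$ with $\chi(g)=\xi(z)$.
\end{lemma}

\begin{proof}
By the Peirce rules, the generators send $(\xi,z_1,z_0)$ to
\begin{align*}
&(e^{2s}\xi,\ e^sz_1,\ z_0)&&\text{if }y=sc,\\
&(\xi,\ z_1+\xi y,\ z_0+\{ycz_1\}+\tfrac\xi2\{ycy\})&&\text{if }y\in V_1^c.
\end{align*}
The first assertion follows by substitution. To obtain $z$ from $c+w(z)$, apply the first map with $e^{2s}=\xi(z)$ and then the second with $y=z_1/\xi(z)$.
\end{proof}

\section{\bf Radial measures}\label{meas}

Let $\lambda_\ell$ be the Riemann measure on $\mathring V_\ell$, with $\lambda_0$ the unit mass at $0$. For
\begin{equation}\label{range}
0\le k\le\ell\le r,\qquad\nu>p-1-\tfrac a2k,
\end{equation}
define a $K$-invariant probability measure $M_{\nu,k,\ell}$ on $\Omega_{k,\ell}$ by
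\begin{equation}\label{def}
\int f\,dM_{\nu,k,\ell}=\mathrm{const.}\int_{S_k}de\int_{\Omega^e_{\ell-k}}\lambda^e_{\ell-k}(d\zeta)\ \Delta(\zeta,\zeta)^{\nu-p_k}\,f(e+\zeta),
\end{equation}
where $de$ is $K$-invariant. The measures of \cite{MU} are the {\bf weighted Bergman measures}, with $k=0$ and $\nu>p-1$, and the {\bf boundary measures} $M_{k,\ell}$, with $k\ge1$ and $\nu$ equal to
$$\nu_k:=p-1-\tfrac a2(k-1).$$
Both satisfy \eqref{range}.

By the {\bf radial part} of a measure we mean its image under $t$. The polar coordinate formula (\cite[Theorem 3.4]{EU} with \cite[Theorem VI.2.3]{FK2}) states that the radial part of $\lambda_\ell$ is a constant multiple of
$$\prod_{j\le\ell}t_j^h\prod_{i<j\le\ell}(t_i-t_j)^a\,dt_1\cdots dt_\ell,\qquad h:=b+a(r-\ell).$$
The exponent $h$ does not change when $r$ and $\ell$ are lowered by the same amount. Applying the formula in $V^e$, we see that under $M_{\nu,k,\ell}$ we have $t=(1^k,u,0^{r-\ell})$, where $u$ has density proportional to
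\begin{equation}\label{rho}
\rho_{N,\gamma}(u):=\prod_{j\le N}u_j^h(1-u_j)^\gamma\prod_{i<j\le N}(u_i-u_j)^a\qquad(1>u_1>\cdots>u_N>0),
\end{equation}
with $N=\ell-k$ and $\gamma=\nu-p_k$. This function is integrable for $\gamma>-1$, and \eqref{range} says that $\gamma>\frac a2k-1$. Note that the support of $M_{\nu,k,\ell}$ contains $S_\ell$.

For any number of variables define homogeneous polynomials $G_n$, with non-negative coefficients, by
$$\prod_j(1-st_j)^{-a/2}=\sum_{n\ge0}G_n(t)\,s^n.$$

\begin{lemma}\label{average}
For $c\in S_1$ there are constants $C_n>0$ such that
$$\int_K|(gz|c)|^{2n}\,dg=C_n\,G_n(t(z))\qquad(z\in V).$$
\end{lemma}

\begin{proof}
By \cite[Theorems 2.1 and 3.8]{FK1}, the polynomials on $V$ split into irreducible $K$-modules $\PL_\m$, indexed by partitions, with $\xi^n\in\PL_{(n)}$, and their Fock reproducing kernels $E^\m$ satisfy the binomial formula
$$\Delta(z,z)^{-\alpha}=\sum_\m\prod_{j=1}^r\big(\alpha-\tfrac a2(j-1)\big)_{m_j}\,E^\m(z,z)\qquad(z\in\Omega).$$
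Here $(x)_m=x(x+1)\cdots(x+m-1)$. For $\alpha=\frac a2$ all terms with $m_2>0$ vanish, so $G_n(t(z))=(\frac a2)_nE^{(n)}(z,z)$. By Schur orthogonality in $\PL_{(n)}$, the integral is also a positive constant times $E^{(n)}(z,z)$.
\end{proof}

We also need a standard kind of estimate for the coefficients of a product of power series.

\begin{lemma}\label{coef}
Let $k\ge1$ and $\beta_n:=G_n(1^k)=(\frac a2k)_n/n!$. For $u\in[0,1)^N$ we have
$$\lim_{n\to\infty}\frac{G_n(1^k,u)}{\beta_n}=\prod_j(1-u_j)^{-a/2},\qquad
\frac{G_n(1^k,u)}{\beta_n}\le C\prod_j(1-u_j)^{-a/2},$$
with $C$ independent of $n$ and $u$.
\end{lemma}

\begin{proof}
We have
$$\frac{G_n(1^k,u)}{\beta_n}=\sum_{m\le n}\frac{\beta_{n-m}}{\beta_n}\,G_m(u),\qquad\sum_{m\ge0}G_m(u)=\prod_j(1-u_j)^{-a/2},$$
and $\beta_{n-m}/\beta_n\to1$ for fixed $m$. If $ak\ge2$, then $\beta_n$ is non-decreasing and both claims follow.

There remains the case $a=k=1$, where $\beta_n$ is comparable to $(n+1)^{-1/2}$. Then $\beta_{n-m}/\beta_n\le C\sqrt{m+1}$, and the limit follows because $G_m(u)$ decays geometrically. For $0\le x<1$, comparing the terms $m$ and $n-m$ gives
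$$\sum_{m\le n}\beta_{n-m}\beta_mx^m\le2\sum_{m\le n/2}\beta_{n-m}\beta_mx^m\le C\beta_n(1-x)^{-1/2}.$$
As $G_n(1,u,x)=\sum_{m\le n}G_{n-m}(1,u)\,\beta_mx^m$, the bound follows by induction on $N$.
\end{proof}

\section{\bf Function spaces and Toeplitz operators}

Fix $\mu=M_{\nu,k,\ell}$ and write $(\phi|\psi)_\mu=\int\ol\phi\,\psi\,d\mu$. Let $\RL=\bigoplus_{m\ge0}\RL_m$ be the algebra of polynomial functions on $V_\ell$, graded by degree, and put $\RL_{-1}=0$. A polynomial which vanishes $\mu$-almost everywhere vanishes on the $K$-orbit $S_\ell$, hence on the $K^\Cl$-orbit $\mathring V_\ell$, and hence on $V_\ell$. Thus $\RL\subset L^2(\mu)$. The spaces $\RL_m$ are mutually orthogonal, since $\Tl\subset K$.

As in \cite[Section 4]{MU}, let $\HL$ be the closure of $\RL$ in $L^2(\mu)$, with orthogonal projection $P$. The {\bf Toeplitz operators} on $\HL$ and the {\bf Toeplitz $C^*$-algebra} are
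$$T(f)\phi:=P(f\phi),\qquad\TL:=C^*\big(T(f):\ f\in\CL(\ol\Omega_\ell)\big).$$
We add the subscripts $\nu,k,\ell$ when necessary. For $v\in V$ put $v^*(z):=(z|v)$ and
$$A_v:=T(\ol{v^*})=T(v^*)^*.$$
The operator $A_v$ depends complex-linearly on $v$. It maps $\RL_m$ into $\RL_{m-1}$, because its adjoint raises the degree by one. Irreducibility is proved as for the unilateral shift.

\begin{lemma}\label{irr}
The algebra $\TL$ acts irreducibly on $\HL$.
\end{lemma}

\begin{proof}
Let $X$ commute with $\TL$. Then $A_vX1=XA_v1=0$, so $X1\perp v^*\RL$ for all $v$. Hence $X1$ is a constant $\alpha$, and $X\phi=XT(\phi)1=\alpha\phi$ for all $\phi\in\RL$.
\end{proof}

The operators $A_v$ obey the same chain rule as directional derivatives.

\begin{lemma}\label{chain}
For $g\in K^\Cl$, $v\in V$ and $\phi\in\RL$ we have $A_v(\phi\circ g)=(A_{gv}\phi)\circ g$.
\end{lemma}

\begin{proof}
For $g\in K$ this holds because $(v|z)=(gv|gz)$ and composition with $g$ commutes with $P$. For $\phi\in\RL_m$ both sides are holomorphic functions of $g\in K^\Cl$ with values in the finite-dimensional space $\RL_{m-1}$. They agree on the real form $K$, hence everywhere.
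\end{proof}

Now let $\ell\ge1$ and $c\in S_1$, and let $\RL^c=\bigoplus_m\RL_m^c$ be the polynomial functions on $V^c_{\ell-1}$. The set $\{\xi\ne0\}$ is dense in $V_\ell$, since $\xi$ is not identically zero on the connected complex manifold $\mathring V_\ell$. By Lemma \ref{gauss} and \eqref{sv}, $w$ lowers the rank by one. By continuity, the quadratic polynomial map $\xi w$ therefore sends $V_\ell$ into $V^c_{\ell-1}$. For $q\in\RL_m^c$ and $n\ge m$ we may thus define the {\bf lift}
$$J_nq:=\xi^n\,q(w)=\xi^{n-m}\,q(\xi w)\in\RL_{n+m}.$$
The next proposition is the central step. It is exact for each $n$, and it makes no use of the density \eqref{rho}.

\begin{proposition}\label{exact}
If $v\in V^c$ and $n\ge m$, then $A_vJ_n\RL^c_m\subset J_n\RL^c_{m-1}$.
\end{proposition}

\begin{proof}
Let $q\in\RL_m^c$ and $\psi:=A_vJ_nq\in\RL_{n+m-1}$. For $g\in B$, Lemma \ref{gauss} gives $(J_nq)\circ g=\chi(g)^nJ_nq$ and $gv=v$. Hence $\psi\circ g=\chi(g)^n\psi$ by Lemma \ref{chain}. Writing $z=g(c+w(z))$, we obtain
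$$\psi(z)=\xi(z)^n\,\psi^{(c)}(w(z))\qquad(z\in V_\ell,\ \xi(z)\ne0).$$
At $z=s(c+\zeta)$ this reads $s^{n+m-1}\psi^{(c)}(\zeta)=s^n\psi^{(c)}(s\zeta)$. Thus $\psi^{(c)}\in\RL^c_{m-1}$ and $\psi=J_n\psi^{(c)}$.
\end{proof}

\section{\bf Limit measures}

Put $k\sm i:=\max(k-i,0)$. We keep $\ell\ge1$, $c\in S_1$ and $\mu=M_{\nu,k,\ell}$, and consider the probability measures
$$\mu_n:=\frac{|\xi|^{2n}}{\|\xi^n\|_\mu^2}\,\mu,\qquad\mu^c:=M^c_{\nu-\frac a2,\,k\sm1,\,\ell-1}.$$
The parameters of $\mu^c$ satisfy \eqref{range} for $V^c$, whose genus is $p-a$. With $\gamma=\nu-p_k$ as before, the density \eqref{rho} belonging to $\mu^c$ is
\begin{equation}\label{target}
\rho_{\ell-k,\,\gamma-\frac a2}\quad\text{if }k\ge1,\qquad\rho_{\ell-1,\,\gamma+\frac a2}\quad\text{if }k=0.
\end{equation}
Let $d\tau$ be normalized Haar measure on $\Tl$.

\begin{proposition}\label{limit}
For all $f\in\CL(\ol\Omega_\ell)$,
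$$\lim_{n\to\infty}\int f\,d\mu_n=\int_\Tl d\tau\int\mu^c(d\zeta)\,f(\tau c+\zeta).$$
\end{proposition}

\begin{proof}
The support of $\mu$ contains $S_\ell$, hence a point where $\xi=1$. For $0<\delta<\delta'<1$ it follows that
$$\mu_n\{|\xi|\le\delta\}\le\frac{(\delta/\delta')^{2n}}{\mu\{|\xi|>\delta'\}}\to0.$$
So each weak cluster point of $(\mu_n)$ is carried by the set \eqref{face}. It is invariant under $\Tl$ and $K^c$, because $\mu_n$ is invariant under $\Tl$ and under the stabilizer of $c$ in $K$. The asserted limit has the same two properties. By \eqref{sv}, the orbits of $\Tl\times K^c$ in \eqref{face} are the level sets of $t$, so a measure with these properties is determined by its radial part. It therefore suffices to prove that the radial parts converge to the one given by \eqref{target}. By Lemma \ref{average}, the radial part of $\mu_n$ is obtained from that of $\mu$ by multiplying with $G_n(t)$ and normalizing.

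Suppose $k\ge1$. By Lemma \ref{coef},
$$\frac{G_n(1^k,u)}{\beta_n}\,\rho_{\ell-k,\gamma}(u)\to\rho_{\ell-k,\,\gamma-\frac a2}(u),$$
and the left side is at most a constant times the right side. The latter is integrable, since $\gamma-\frac a2>-1$. So the convergence holds in $L^1$, and normalizing gives the claim.

Suppose $k=0$. We substitute $(t_1,\ldots,t_\ell)=(x,xu)$, where $u$ has $\ell-1$ entries. By homogeneity, $G_n(t)\rho_{\ell,\gamma}(t)\,dt$ is proportional to
$$\eta_n(dx)\ \frac{G_n(1,u)}{G_n(1)}\prod_j(1-xu_j)^\gamma\ \rho_{\ell-1,a}(u)\,du.$$
Here $\eta_n$ is the probability measure on $[0,1]$ proportional to $x^{n+\kappa}(1-x)^\gamma dx$, with $\kappa=\ell h+\frac a2\ell(\ell-1)+\ell-1$. It tends to the unit mass at $x=1$. Multiply by a continuous test function $\varphi(x,xu)$ and integrate over $x$ first. By Lemma \ref{coef}, for each $u$ the result tends to $\varphi(1,u)\,\rho_{\ell-1,\gamma+\frac a2}(u)$. Since $1-u_j\le1-xu_j\le1$, it is dominated by a constant times the integrable function $\rho_{\ell-1,\min(\gamma,0)+\frac a2}(u)$. Integrating over $u$, and dividing by the same expression for $\varphi=1$, gives the claim.
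\end{proof}

\section{\bf Boundary representations}

We keep the notation of the previous section, and write $\HL^c$ and $T^c$ for the Hilbert space and the Toeplitz operators of $\mu^c$. Put $\hat\mu:=d\tau\otimes\mu^c$. The functions $\tau^jq(\zeta)$, with $j\in\Zl$ and $q\in\RL^c$, span an algebra $\DL$ whose closure in $L^2(\hat\mu)$ is $L^2(\Tl,\HL^c)$. For $f\in\CL(\ol\Omega_\ell)$ put
$$\hat f(\tau,\zeta):=f(\tau c+\zeta),$$
and let $\hat T(f)$ be the compression to $L^2(\Tl,\HL^c)$ of multiplication by $\hat f$. In other words, $\hat T(f)$ is multiplication by the norm continuous function $\tau\mapsto T^c(\hat f(\tau,\cdot))$, whose value at $\tau=1$ is $T^c(f^{(c)})$.

For $F\in\DL$ define
$$I_nF:=\frac{\xi^n\,F(\xi,w)}{\|\xi^n\|_\mu}.$$
Thus $I_n(\tau^jq)=J_{n+j}q/\|\xi^n\|_\mu$ for homogeneous $q$, and $I_nF\in\RL$ for all sufficiently large $n$. Only such $n$ will be considered.

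\begin{lemma}\label{gram}
For $F,F'\in\DL$ and $f\in\CL(\ol\Omega_\ell)$ we have
$$\lim_{n\to\infty}(I_nF'|f\,I_nF)_\mu=(F'|\hat fF)_{\hat\mu}.$$
\end{lemma}

\begin{proof}
Choose $s\ge0$ so that $\phi:=\xi^sF(\xi,w)$ and $\psi:=\xi^sF'(\xi,w)$ belong to $\RL$. Then
$$(I_nF'|f\,I_nF)_\mu=\int\ol\psi f\phi\,d\mu_{n-s}\Big/\int|\xi|^{2s}\,d\mu_{n-s}.$$
Since $w(\tau c+\zeta)=\zeta$, we have $\hat\phi=\tau^sF$ and $\hat\psi=\tau^sF'$. Now apply Proposition \ref{limit} to both integrals.
\end{proof}

\begin{proposition}\label{inter}
Let $f=v^*$ or $f=\ol{v^*}$, where $v\in V$. Then $\hat T(f)\DL\subset\DL$, and
$$\lim_{n\to\infty}\|T(f)I_nF-I_n\hat T(f)F\|_\mu=0\qquad(F\in\DL).$$
\end{proposition}

\begin{proof}
Suppose first that $\hat f\in\DL$. This covers every $f=v^*$. It also covers $f=\ol{v^*}$ with $v\perp V^c$, where $\hat f=(v|c)\,\tau^{-1}$. In this case $\hat T(f)F=\hat fF\in\DL$. Expanding the square and using Lemma \ref{gram}, we get
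$$\|f\,I_nF-I_n(\hat fF)\|_\mu^2\to\|\hat fF\|_{\hat\mu}^2-2\|\hat fF\|_{\hat\mu}^2+\|\hat fF\|_{\hat\mu}^2=0,$$
and it remains to apply $P$.

By linearity, only the case $f=\ol{v^*}$ with $v\in V^c$ is left, and we may take $F=\tau^jq$ with $q\in\RL_m^c$. Then $\hat T(f)F=\tau^jA_v^cq$ lies in the finite-dimensional space $\EL:=\tau^j\RL^c_{m-1}\subset\DL$. By Proposition \ref{exact}, the difference
$$\varepsilon_n:=T(f)I_nF-I_n\hat T(f)F$$
lies in $I_n\EL$. On the other hand, Lemma \ref{gram} shows that for each $F'\in\EL$
$$(I_nF'|\varepsilon_n)_\mu\to(F'|\hat fF)_{\hat\mu}-(F'|\hat T(f)F)_{\hat\mu}=0.$$
By the same lemma, $I_n$ maps an orthonormal basis of $\EL$ to a spanning set of $I_n\EL$ whose Gram matrix tends to the identity. Hence $\|\varepsilon_n\|_\mu\to0$.
\end{proof}

We can now prove the theorem of Misra and Upmeier, for all parameters \eqref{range}.

\begin{theorem}\label{main}
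Let $0\le k\le\ell\le r$ and $\nu>p-1-\frac a2k$. For every $c\in S_i$ with $0\le i\le\ell$ there is a unique $*$-homomorphism
$$\sigma^{(c)}:\TL_{\nu,k,\ell}\to\TL^c_{\nu-i\frac a2,\,k\sm i,\,\ell-i}$$
such that
\begin{equation}\label{symbol}
\sigma^{(c)}\,T_{\nu,k,\ell}(f)=T^c_{\nu-i\frac a2,\,k\sm i,\,\ell-i}(f^{(c)})\qquad(f\in\CL(\ol\Omega_\ell)).
\end{equation}
It is surjective, and it is an irreducible representation.
\end{theorem}

\begin{proof}
Uniqueness is clear. Every continuous function on $\ol\Omega{}^c_{\ell-i}$ has the form $f^{(c)}$, by Tietze's theorem. Hence \eqref{symbol} implies surjectivity, and irreducibility then follows from Lemma \ref{irr} applied in $V^c$. We prove existence, which is trivial for $i=0$.

Let $i=1$. Take a non-commutative polynomial $X$ in the operators $T(f)$, where $f$ runs through the symbols $v^*$ and $\ol{v^*}$. Let $\hat X$ and $X^c$ be the same polynomial in the operators $\hat T(f)$ and $T^c(f^{(c)})$, respectively. Applying Proposition \ref{inter} to one factor at a time, we get $\|XI_nF-I_n\hat XF\|_\mu\to0$ for $F\in\DL$. By Lemma \ref{gram},
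$$\|\hat XF\|_{\hat\mu}=\lim_{n\to\infty}\|XI_nF\|_\mu\le\|X\|\,\|F\|_{\hat\mu}.$$
Moreover, $\hat X$ is multiplication by a norm continuous function on $\Tl$ with value $X^c$ at $1$. Therefore
$$\|X^c\|\le\|\hat X\|\le\|X\|.$$
So $X\mapsto X^c$ is a well-defined $*$-homomorphism, and it extends continuously to the closure of its domain. For $\phi,\psi\in\RL$ it sends $T(\ol\phi\psi)=T(\phi)^*T(\psi)$ to $T^c((\ol\phi\psi)^{(c)})$. By the Stone-Weierstrass theorem the products $\ol\phi\psi$ span a dense subspace of $\CL(\ol\Omega_\ell)$. Since $\|T(f)\|\le\|f\|_\infty$, the closure of the domain is $\TL$, and \eqref{symbol} holds.

For $i>1$ write $c=e+d$, where $e\in S_1$ and $d$ is a tripotent of rank $i-1$ in $V^e$. Then $(V^e)^d=V^c$, $(f^{(e)})^{(d)}=f^{(c)}$ and $(k\sm1)\sm(i-1)=k\sm i$. By induction on $i$, the homomorphism $\sigma^{(d)}$ exists for the measure $\mu^e$ in $V^e$, and $\sigma^{(c)}:=\sigma^{(d)}\circ\sigma^{(e)}$ satisfies \eqref{symbol}.
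\end{proof}

\begin{remark}
To recover the wording of \cite[Theorem 6.5]{MU}, take $\nu=\nu_k$. If $i<k$, then
$$\nu_k-i\tfrac a2=p_i-1-\tfrac a2(k-i-1)=\nu^c_{k-i},$$
so the target is the Toeplitz $C^*$-algebra of the boundary measure $M^c_{k-i,\ell-i}$. If $i\ge k$, then $\nu_k-i\frac a2>p_i-1$, and the target acts on the weighted Bergman space of $\Omega^c_{\ell-i}$ with this discrete series parameter. The case $k=0$, $\nu>p-1$, is the one that \cite{MU} quotes from \cite{U4}.
\end{remark}

\begin{remark}
Distinct tripotents give distinct kernels. Indeed, let $Y_c$ be the support of the target measure, translated by $c$. For $f\ge0$ we have $\sigma^{(c)}T(f)=0$ exactly when $f$ vanishes on $Y_c$. So the kernel determines the compact set $Y_c$, and with it its centre of symmetry $c$. The further assertion that the $\sigma^{(c)}$ exhaust the spectrum is mentioned without proof in \cite[Remark 6.6]{MU}. It is not part of the theorem, and we do not address it here.
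\end{remark}

\end{document}
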